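\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{situation}[equation]{Situation}
\newtheorem{hypothesis}[equation]{Hypothesis}

\def\AAA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\bbS{\mathbb{S}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\gothm{\mathfrak{m}}
\def\sfM{\mathsf{M}}
\def\sfR{\mathsf{R}}
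\newcommand{\sh}{\mathrm{sh}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\rsw}{\mathrm{rsw}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On clean ramification along valuations in the equal characteristic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\calF$ be a locally constant \'etale sheaf on the complement of a normal crossing divisor in a smooth variety of characteristic $p>0$. Abbes and Saito expect its ramification to become clean after a modification of the boundary. We prove the local form of this statement, in every dimension, rank and characteristic, along two classes of valuations: real valuations whose multiplicity sequence has infinite sum, and discrete valuations of any rank with finitely generated residue fields. The second case rests on a uniformization theorem for tensor fields which is false in characteristic zero. We also show that every differential form occurs as a refined Swan conductor.
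\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth variety over a perfect field $k$ of characteristic $p>0$, let $D$ be a simple normal crossing divisor, and let $\calF$ be a locally constant \'etale sheaf on $U=X\setminus D$. For $\calF$ of rank one, K.~Kato \cite{kato} called the ramification \emph{clean} when the refined Swan conductor vanishes nowhere. He proved that on a surface this can be achieved by blowing up. A.~Abbes and T.~Saito \cite{as02} constructed ramification filtrations for imperfect residue fields, and Saito \cite{saito} defined refined Swan conductors on their graded pieces. L.~Xiao \cite{xiao1,xiao2} described both by $p$-adic differential modules. He obtained the Hasse--Arf theorem, and showed that refined Swan conductors govern the toroidal variation of the breaks studied by K.~Kedlaya \cite{kedlaya-swan2}.

Abbes and Saito \cite{as11} extended cleanness to arbitrary rank. In \cite[1.14]{as11} they expressed the expectation that every $\calF$ becomes clean after a proper modification of $X$ which does not change $U$. We refer to this as the \emph{cleanness conjecture}. Apart from Kato's theorem, the closest results that we know are the normal forms of a function modulo $p$-th powers, due to J.~Giraud \cite{giraud83} in dimension two and V.~Cossart \cite{cossart} in dimension three; see also \cite{posva}. These concern exact forms, hence rank one. The analogue for flat connections in characteristic zero was proved by Kedlaya \cite{kedlaya-good} and T.~Mochizuki \cite{mochizuki}. Kedlaya works along one valuation at a time, and we take the same point of view.

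Let $v$ be a valuation of $k(X)/k$ centered on $D$. We say that $\calF$ \emph{becomes clean along $v$} if there are a simple normal crossing pair $(X',D')$ and a morphism $f:X'\to X$ such that $f^{-1}(D)=D'$ as sets, $X'\setminus D'\to U$ is an open immersion, $v$ has a center on $X'$, and $\calF$ is clean along $D'$. The cleanness conjecture implies this for all $v$.

We call $v$ \emph{divergent} if it is real and $\sum_n v(\gothm_n)=\infty$, where $\gothm_n$ is the maximal ideal of the $n$-th quadratic transform of $X$ along $v$. Every valuation with value group $\ZZ$ is divergent, whatever its residue field. We call a valuation an \emph{iterated arc} if its value group is $\ZZ^n$ with the lexicographic order, and it and all its coarsenings have finitely generated residue fields. Examples are given by a flag of subvarieties, by a Zariski dense formal arc, or by a divisor followed by a Zariski dense formal arc on that divisor.

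\begin{introtheorem}\label{T:A}
Assume that $v$ is divergent, or that $v$ is an iterated arc whose rank one coarsening is centered on $D$. Then $\calF$ becomes clean along $v$.
\end{introtheorem}

There is no restriction on $p$, on the dimension, or on the monodromy of $\calF$, and resolution of singularities is not used. Theorem~\ref{T:A} falls short of the conjecture in two ways. It does not treat all valuations, and we do not glue the local models.

In higher rank, refined Swan conductors need not be closed forms. In fact they satisfy no condition at all.

\begin{introtheorem}\label{T:B}
Let $S$ be a smooth affine variety and $\omega\neq0$ a regular $1$-form on $S$. There is a sheaf on $S\times(\AAA^1\setminus\{0\})$ whose only refined Swan conductor along $S\times\{0\}$ is $\omega$, up to a power of the coordinate on $\AAA^1$. The cleanness conjecture for this sheaf implies that, on some smooth proper modification of $S$ with normal crossing boundary, $\omega$ is locally a monomial times a nowhere vanishing logarithmic form.
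\end{introtheorem}

Hence the conjecture contains log resolution of hypersurfaces, and a resolution statement for all Pfaffian equations. Resolution of singularities in characteristic $p$ has recently been announced; see \cite{ps} for a sketch in large characteristic and a reference to a claimed proof in general. The statement for Pfaffian equations is of a different nature. In characteristic zero it fails along formal arcs, because of divergent solutions such as Euler's series (Remark~\ref{R:euler}); see \cite{crs} for the role of such arcs in dimension three. One might therefore expect a counterexample to the cleanness conjecture along an iterated arc. The main step of this paper shows that in characteristic $p$ this obstruction never occurs.

\begin{introtheorem}\label{T:C}
Let $v$ be an iterated arc on a function field over $k$. Any finite collection of nonzero rational tensor fields becomes, at the center of $v$ on some smooth birational model, a collection of monomials times nonvanishing logarithmic tensor fields.
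\end{introtheorem}

We explain the idea for a single arc with parameter $x$. Expanding the coordinates of the arc in the basis $1,x,\dots,x^{p-1}$, we lift it to a variety $W$ whose coordinates along the arc are $p$-th powers. Small tubes around the lifted arc are stable under $x\,\partial/\partial x$, so every tensor on $W$ is well behaved there. Two further arguments are needed to come back from $W$.
\begin{itemize}
\item[(a)] The map from $W$ may be inseparable. At a generic point, however, its leading part is given by additive polynomials. So the image of a small tube is again a tube, whose radii are $p$-power powers of a single radius. This tube is the model we want.
\item[(b)] The leading term of each tensor on this tube is constant in a suitable frame. It is thus a tensor on the residue field, and we may use induction on the rank of $v$.
\end{itemize}
Turning differential equations into algebraic ones by expansion in a $p$-basis is a classical device. The additive polynomials in (a) come from the work of Hironaka \cite{hironaka} and Giraud \cite{giraud75}. For functions in place of tensors, uniformization along arcs is known \cite{kk}, and our passage to composite valuations is a variant of the usual one \cite{ns}. For divergent valuations we use the fall of the conductor under blowing up, an idea which in rank one goes back to Kato.

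\subsection*{Plan of the paper}

Section~1 expresses cleanness through the radii of the balls on which a torsor splits. The criterion is Proposition~\ref{P:criterion}, and Proposition~\ref{P:slope} relates it to refined Swan conductors.

Section~2 is independent of ramification theory. We carry out (a) in Subsections~\ref{S:generic} and~\ref{S:coarse}, and prove Theorem~\ref{T:C} in Subsection~\ref{S:composite}.

In Section~3 we prove Theorem~\ref{T:A}, and in Section~4 we prove Theorem~\ref{T:B}.

\section{Radii of splitting and cleanness}

The logarithmic breaks of a torsor measure the largest ball, around the generic point of a divisor, on which the torsor splits. We consider such balls around arbitrary points. Roughly speaking, cleanness holds at a point when the largest ball there is no larger than the generic breaks predict.

\subsection{Setup}

\begin{notation}
Throughout, $k$ is a perfect field of characteristic $p>0$. As in \cite{as11}, sheaves are locally constant constructible sheaves of modules over a finite local $\ZZ_\ell$-algebra $\Lambda$, with $\ell\ne p$. We fix a nontrivial character $\psi:\FF_p\to\Lambda^\times$, and write $\calL_\psi(f)$ for the rank one sheaf defined by $z^p-z=f$.
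\end{notation}

\begin{definition}
A \emph{chart} is a regular local $k$-algebra $R$ with the following data.
\begin{itemize}
\item[(i)] A $p$-basis $t_1,\dots,t_d$, the \emph{coordinates}, made of a regular system of parameters and of lifts of a separating transcendence basis of the residue field.
\item[(ii)] A subset $t_1,\dots,t_a$ of the parameters, the \emph{boundary}.
\end{itemize}
Put $\tau=t_1\cdots t_a$. A \emph{monomial} is a unit of $R[1/\tau]$. The module $\Omega_R(\log)$ is free on $\dlog t_i$ for $i\le a$ and $dt_i$ for $i>a$. Our charts are local rings of smooth varieties, their strict henselizations, and power series rings over these.

A \emph{model} of a valued function field $(K,v)$ is a chart essentially of finite type over $k$, with fraction field $K$, dominated by $\calO_v$.
\end{definition}

\begin{lemma}\label{L:recognition}
Let $\widehat R$ be a chart, and let $K\subset\Frac\widehat R$ be a finite extension of $k(t_1,\dots,t_d)$. Then $R=K\cap\widehat R$ is a chart essentially of finite type, with the same coordinates and with fraction field $K$. The map $R\to\widehat R$ is faithfully flat.
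\end{lemma}
\begin{proof}
Let $R_0$ be the localization of $k[t]$ dominated by $\widehat R$, and $R'$ the localization of its normalization in $K$ dominated by $\widehat R$. The completed strict henselizations of $R_0$ and $\widehat R$ coincide. That of $R'$ is a domain by excellence, is finite over the first and maps to the second, so it equals both. Thus $R'$ is essentially \'etale over $R_0$, and $R'\to\widehat R$ is faithfully flat. Hence $R'=R$.
\end{proof}

\begin{definition}
A \emph{real point} of a chart $R$ is a homomorphism $P:R\to\calO_C$ with $P(\tau)\ne0$, where $C$ is algebraically closed and complete for a real valuation. We write $v_P(f)$ for the valuation of $P(f)$. Since the coordinates form a $p$-basis, $P$ lifts uniquely to a Taylor homomorphism $R\to\calO_C[[\delta_1,\dots,\delta_d]]$ with
\[
t_i\mapsto P(t_i)(1+\delta_i)\quad(i\le a),\qquad t_i\mapsto P(t_i)+\delta_i\quad(i>a).
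\]
For $r>0$, let $B(P,r)$ be the closed polydisc over $C$ on which all $\delta_i$ have valuation at least $r$. A torsor $V$ over $R[1/\tau]$ under a finite group pulls back to $B(P,r)$. We put
\[
b_R(V,P)=\inf\{r>0\mid V\textrm{ is trivial on }B(P,r)\}.
\]
\end{definition}

This number does not change when $C$ is enlarged. If $V$ is trivial on $B(P,r)$, then $b_R(V,P)<r$. Indeed, we may approximate a section by polynomials and apply Newton's method on a slightly larger ball.

\begin{lemma}\label{L:functorial}
Let $R\to R'$ be a homomorphism of charts taking monomials to monomials. Let $P'$ be a real point of $R'$ with restriction $P$. Then $B(P',r)$ maps to $B(P,r)$, and $b_{R'}(V,P')\le b_R(V,P)$. If $\Omega_R(\log)\otimes R'\to\Omega_{R'}(\log)$ is split injective, then $V$ has the same monodromy group on the two balls, and equality holds.
\end{lemma}
\begin{proof}
By the uniqueness of Taylor homomorphisms, the $\delta_i$ are series in the $\delta'_j$ with integral coefficients and no constant term. Their linear part is the map on logarithmic differentials. If that map is split injective, the map of balls has a section.
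\end{proof}

\subsection{Review of the theory of Abbes and Saito}

We first recall the theory at a generic point of the boundary. Let $R$ be a local ring of a smooth variety, or its strict henselization, or $\kappa[[x]]$ with $\kappa/k$ finitely generated. Let $V$ be a $G$-torsor over $R[1/\tau]$, and let $P_i$ be the real point given by the $t_i$-adic valuation, for some $i\le a$.

\begin{theorem}\label{T:generic}
\emph{(a)} The monodromy group of $V$ on $B(P_i,r)$ is the image of the logarithmic ramification group of index $r$. So $b_i=b_R(V,P_i)$ is the highest logarithmic break.

\emph{(b)} If $b_i>0$, the monodromy group $Z$ on $B(P_i,b_i)$ is a nontrivial elementary abelian $p$-group. A nonzero character $\chi:Z\to\FF_p$ defines the cover $z^p-z=\tilde\vartheta_\chi(\delta)$ of this ball, where $\tilde\vartheta_\chi$ is any linear form lifting the refined Swan conductor
\[
0\neq\rsw(\chi)\in\Omega_R(\log)\otimes t_i^{-b_i}\Frac(R/t_i)^\alg.
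\]

\emph{(c)} We have $|G|\,b_i\in\ZZ$.
\end{theorem}
\begin{proof}
For (a) and (b), see \cite[Section~1, in particular Theorem~1.24]{saito} and \cite[Subsection~3.1]{xiao2}. Swan conductors are integers by \cite[Theorem~4.4.1]{xiao1}. Applying this to an irreducible representation of the decomposition group with break $b_i$ gives (c).
\end{proof}

The \emph{conductor} of $V$ is the rational divisor $\sfR$ with coefficients $b_i$. We put $v_P(\sfR)=\sum_i b_i\,v_P(t_i)$.

Now let $(X,D)$ be a simple normal crossing pair and $j:U\to X$ the inclusion. For an effective divisor $\sfR$ supported on $D$, with integer coefficients, let $(X*X)^{(\sfR)}$ be the dilatation of \cite[1.3]{as11}. It is smooth over $X$ and contains $U\times U$. Its fibers over points of $\sfR$ are vector spaces. If $P$ is centered on $\sfR$, the formal completion of its base change along $P$ has generic fiber $B(P,v_P(\sfR))$. Let $\calG$ be the direct image to $(X*X)^{(\sfR)}$ of $\mathcal{H}om(\mathrm{pr}_2^*\calF,\mathrm{pr}_1^*\calF)$.

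\begin{theorem}[{\cite[1.5, 1.7, 1.9]{as11}}]\label{T:AS}
\emph{(a)} Suppose that $\calF$ is trivialized by a torsor with conductor $\sfR$, all of whose inertia groups have a normal $p$-Sylow subgroup. Then the ramification of $\calF$ is bounded by $\sfR+$.

\emph{(b)} Suppose that the ramification is bounded by $\sfR+$, with $\sfR$ integral. Then the restriction of $\calG$ to the diagonal is $j_*\mathcal{E}nd(\calF)$. On each geometric fiber over $\sfR$, the sheaf $\calG$ is a finite direct sum of constant sheaves twisted by $\calL_\psi(\vartheta)$, for linear forms $\vartheta$. These $\vartheta$ make up a closed subset of the dual bundle which is finite over $\sfR$, called the \emph{dual support}.
\end{theorem}

To make a rational divisor integral, we use locally on $X$ the \emph{Kummer cover}
\[
X_n=X[y_i,u_i^{\pm1}]/(t_i-u_iy_i^n)_{i\le a}.
\]
It is faithfully flat and log smooth over $X$, and it satisfies the condition for equality in Lemma~\ref{L:functorial}.

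\begin{definition}[{\cite[1.11]{as11}}]
Suppose that $\calF$ has a single break at each generic point of $D$, and let $\sfR$ be its conductor. Then $\calF$ is \emph{clean} if its ramification is bounded by $\sfR+$ and, on Kummer covers making $\sfR$ integral, the dual support avoids the zero section. A general sheaf is \emph{clean} if it is \'etale locally a direct sum of such sheaves.
\end{definition}

\subsection{A criterion for cleanness}

\begin{lemma}\label{L:ball}
Let $\calF$ and $\sfR$ be as in Theorem~\ref{T:AS}(a). Let $P$ be a real point centered at a point $x$ of $\sfR$. Let $\sfM$ be the stalk of $\calF$ at $P$, and $Z$ the monodromy group of $\calF$ on $B(P,v_P(\sfR))$.
\begin{itemize}
\item[\emph{(a)}] The sheaf $\calF$ is constant on $B(P,r)$ for $r>v_P(\sfR)$.
\item[\emph{(b)}] Let $x'$ be any point above $x$ on a Kummer cover making $\sfR$ integral. The dual support at $x'$ contains $0$ if and only if $\sfM^Z\ne0$.
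\item[\emph{(c)}] The group $Z$ is a $p$-group, normalized by the inertia group $I$ at $x$.
\end{itemize}
\end{lemma}
\begin{proof}
After enlarging $C$, we lift $P$ to a point $P'$ of $X_n$ centered at $x'$. This does not change monodromy groups on balls, and Theorem~\ref{T:AS} applies on $X_n$. Let $I'$ be the inertia group at $x'$.

Let $\calB$ be the spectrum of the ring of integral functions on $B(P',v_P(\sfR))$. It maps to the dilatation and is henselian along its special fiber. On this fiber, $\calG$ is trivialized by a connected Galois cover defined by Artin--Schreier equations with linear right-hand sides. Lift this cover to $\calB'\to\calB$, with group $\Gamma$. Since $\calB'$ is henselian along its special fiber,
\[
H^0(\calB',\calG)=(j_*\mathcal{E}nd\,\calF)_{x'}=\End_{I'}(\sfM).
\]
The identity of $\sfM$ thus gives a morphism from the constant sheaf $\sfM$ to $\calF$ on the generic fiber of $\calB'$. It is an isomorphism at one point above the origin, hence everywhere. This proves (a), and shows that $Z$ is a quotient of $\Gamma$.

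The group $\Gamma$ acts on $\End_{I'}(\sfM)$ by composition with its action on $\sfM$. So $Z\subset\End_{I'}(\sfM)$. Moreover $\Gamma$ has nonzero invariants there if and only if the idempotent $|Z|^{-1}\sum_{z\in Z}z$ is nonzero. This proves (b).

As a subset of the stalk $(j_*\mathcal{E}nd\,\calF)_{x'}$, the group $Z$ is the orbit of the identity under the monodromy of $\calG$ on the fiber over $x'$. It is therefore stable under the automorphisms of $X_n$ which multiply the $y_i$ vanishing at $x'$ by roots of unity. Near $x'$, the quotient of $X_n$ by these automorphisms is radicial over a smooth $X$-scheme, so its inertia group is $I$. Hence their action on $\End_{I'}(\sfM)$ is the conjugation action of $I$, which proves (c).
\end{proof}

\begin{definition}
A torsor $V$ over $R^\sh[1/\tau]$ with conductor $\sfR$ is \emph{sharp} if $b_{R^\sh}(V,P)=v_P(\sfR)$ for some real point $P$ centered at the closed point.

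Let $L/K$ be a finite Galois extension. Fix an extension of $v$ to $L$, with inertia group $I$. A model $R$ of $(K,v)$ is \emph{good for $L$} if
\begin{itemize}
\item[(i)] the normalization of $R[1/\tau]$ in $L$ is \'etale;
\item[(ii)] $L^I\subset\Frac R^\sh$ inside the strict henselization of $(K,v)$;
\item[(iii)] for each quotient $H$ of $I$ of order divisible by $p$, the $H$-torsor $V_H$ over $R^\sh[1/\tau]$ defined by $L/L^I$ is sharp.
\end{itemize}
\end{definition}

Condition (ii) holds once $R$ contains a suitable finite subset of $\calO_v$. It says that the inertia group at the closed point of $R$ is $I$. Being the inertia group of a valuation, $I$ has a normal $p$-Sylow subgroup $I_p$.

\begin{proposition}\label{P:criterion}
Suppose that $L/k(X)$ trivializes $\calF$, and that the local ring of $(X,D)$ at the center $x$ of $v$ is good for $L$. Then $\calF$ is clean in a neighborhood of $x$.
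\end{proposition}
\begin{proof}
On an \'etale neighborhood of $x$, the sheaf $\calF$ comes from a $\Lambda[I]$-module $\sfM$. We decompose $\sfM$ according to the $I$-orbits of primitive central idempotents of $\Lambda[I_p]$, and assume that only one orbit occurs. If $I_p$ acts trivially, then $\calF$ is clean with conductor $0$ by Theorem~\ref{T:AS}(a).

Otherwise, let $H$ be the quotient of $I$ by the kernel of the action of $I_p$, and let $\sfR$ be the conductor of $V_H$. It is nonzero at $x$ by Abhyankar's lemma. The ramification of $\calF$ is bounded by $\sfR+$. Choose $P$ as in the definition of sharpness. Then $V_H$ has nontrivial monodromy group $Z$ on $B(P,v_P(\sfR))$. By Lemma~\ref{L:ball}(c) for the regular representation, $Z$ is a normal $p$-subgroup of $H$. Its averaging idempotent therefore acts on $\sfM$ by $0$ or by $1$. As $Z$ acts faithfully, we get $\sfM^Z=0$.

The locus of $X_n$ where the dual support meets the zero section is closed. By Lemma~\ref{L:ball}(b), it is a union of fibers of the open map $X_n\to X$, and it misses the fiber over $x$. So it is empty after shrinking $X$. Applying Lemma~\ref{L:ball}(b) and Theorem~\ref{T:generic}(a) at the generic points of $\sfR$, we see that $\calF$ has a single break there, equal to the coefficient of $\sfR$. Along the other components of $D$ it is tame. Hence $\calF$ is clean.
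\end{proof}

\subsection{Variation near a divisor}

Xiao \cite[Section~4]{xiao2} showed that the valuations of refined Swan conductors give the slopes of the breaks along toroidal valuations. We need a version in which parameters outside the boundary may also receive positive weight.

\begin{situation}\label{Sit:slope}
Let $R$ be the strict henselization of a local ring of a smooth variety, with boundary $x,t_1,\dots,t_a$. Let $V$ be a torsor with highest break $b>0$ along $x=0$. Let $\Theta$ be the set of refined Swan conductors of the nonzero characters in Theorem~\ref{T:generic}(b), and let $s_i(\Theta)$ be its $i$-th elementary symmetric function in the symmetric algebra. The set $\Theta$ is stable under the Galois action. So for a sufficiently divisible integer $J$,
\[
\sigma(V)=\big(x^{bJ}s_i(\Theta)^{J/i}\big)_{1\le i\le|\Theta|}
\]
is a nonzero element of $\bigoplus_i\Sym^J\Omega_R(\log)\otimes\Frac(R/x)$. For $M\ge1$, let $R_M$ be the chart obtained by replacing the coordinate $x$ with $x/(t_1\cdots t_a)^M$.
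\end{situation}

We call an element of a free module over a local ring \emph{primitive} if one of its coordinates is a unit.

\begin{proposition}\label{P:slope}
Suppose that $\sigma(V)$ is $\prod_jt_j^{m_j}$ times a primitive element over $R/x$. Then $V$ is sharp on $R_M$ for all large $M$.
\end{proposition}
\begin{proof}
Give weights $w\ge0$ to the parameters other than $x$. Let $w_\epsilon$ be the monomial valuation with weight $1$ on $x$ and weights $\epsilon w$ on the other parameters. We claim that for small $\epsilon\geq 0$,
\begin{equation}\label{E:slope}
b_R(V,w_\epsilon)=b-\frac\epsilon J\sum_jm_j\,w(t_j).
\end{equation}
Suppose this fails for a sequence $\epsilon\to0$. Extend these valuations to $K^\alg$, where $K=\Frac R$. Along an ultrafilter they converge pointwise to an extension of $w_0$. All limits below are taken along this ultrafilter.

Choose lifts $\tilde\vartheta_\chi$ with coefficients in $K^\alg$, additive in $\chi$. Let $V'$ be the torsor induced from the corresponding Artin--Schreier covers. Then $V\simeq V'$ on $B(w_0,b)$. The scheme of isomorphisms is finite \'etale over the ring generated by $K^\alg[\delta]$ and the Taylor series of the elements of $R[1/xt_1\cdots t_a]$. We approximate its section on $B(w_0,b)$ by polynomials in $K^\alg[\delta]$, so closely that Newton's method applies. This condition consists of finitely many strict inequalities between Gauss norms. The norms are continuous in $\epsilon$ and in the radius, since Taylor series of elements of $R$ have coefficients in $R$. Hence $V\simeq V'$ on $B(w_\epsilon,r)$ for $(\epsilon,r)$ near $(0,b)$.

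For a linear form $\tilde\vartheta$, the cover $z^p-z=\tilde\vartheta(\delta)$ splits on $B(w_\epsilon,r)$ if and only if $w_\epsilon(\tilde\vartheta)+r>0$. With $\widetilde\Theta=\{\tilde\vartheta_\chi\mid\chi\neq0\}$, the theory of Newton polygons gives
\[
b_R(V,w_\epsilon)=-\min_\chi w_\epsilon(\tilde\vartheta_\chi)=-\min_i\frac1i\,w_\epsilon\big(s_i(\widetilde\Theta)\big).
\]
The tuple $(x^{bJ}s_i(\widetilde\Theta)^{J/i})_i$ is the sum of $\prod t_j^{m_j}$ times a primitive element over $R$, and of a term with positive $w_0$-valuation. The second term is negligible for small $\epsilon$. We obtain \eqref{E:slope}, a contradiction.

By Lemma~\ref{L:functorial}, the functions $b_R$ and $b_{R_M}$ agree. The divisor $t_j=0$ of $R_M$ has valuation $Mw_{1/M}$, where $w$ is $1$ on $t_j$ and $0$ elsewhere. So for large $M$, the conductor on $R_M$ is the divisor of $x^b\prod t_j^{-m_j/J}$. Finally, take all weights $w$ equal to $1$ and $\epsilon$ small compared with $1/M$. Then $w_\epsilon$ is centered at the closed point of $R_M$, and \eqref{E:slope} says that $V$ is sharp.
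\end{proof}

\section{Uniformization of tensors}

In this section we prove Theorem~\ref{T:C}. We first treat the coarsest layer of the valuation, in a form which reduces each tensor to a tensor on the residue field. We then combine this with a model of the residue field.

\subsection{Setup}

\begin{definition}
A \emph{tensor construction} $\bbS$ is a functor on finite free modules and their isomorphisms, built from the identity and the trivial module by direct sums, tensor products, duals, and symmetric and exterior powers. A \emph{tensor} on a function field $K$ is a nonzero element of some $\bbS(\Omega_K)$. It is \emph{clean} on a model $R$ if it is a monomial times a primitive element of $\bbS(\Omega_R(\log))$.
\end{definition}

A function is clean if and only if it is a monomial. If $f\in\calO_v$ and $(1,f)\in K\oplus K$ is clean, then $f\in R$. So the requirement that $R$ contain a given finite subset of $\calO_v$ can be imposed by tensors.

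\begin{definition}
Let $A$ be a finitely generated $k$-algebra with fraction field $K$. Let $A_R$ be the ring of fractions $f/g$, where $f,g\in A$ and $g$ is a monomial on $R$. A monomial which lies in $A_R$ is invertible in $A_R$. We say that $R$ is \emph{adapted} to $A$ if its coordinates lie in $A_R$.
\end{definition}

Adaptedness serves only to keep the models birational during the induction.

\begin{lemma}\label{L:unramified}
Let $K'$ be a finite extension of $K$ inside the strict henselization of $(K,v)$, and let $\sigma$ be a tensor on $K'$. There are finitely many tensors on $K$ such that, if they are clean on $R$, then $K'\subset\Frac R^\sh$ and $\sigma$ is clean on $R^\sh$.
\end{lemma}
\begin{proof}
The inclusion holds once $R$ contains a suitable finite subset of $\calO_v$. We also require that the product of the conjugates of $\sigma$, in the symmetric algebra on $\bbS(\Omega_K)$, be clean, with monomial $m$. Let $R'$ be the normalization of $R^\sh$ in a finite extension over which all the conjugates are defined. It is a local ring.

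Consider the fractional ideals of $R'$ generated by the coordinates of each conjugate. Their product contains $m$, and it is contained in $mR'$ by Gauss's lemma at the height one primes. So each of them is invertible, hence generated by one of the coordinates. We may also require that the coordinates of $\sigma$ and of its conjugates, in a fixed basis of $\Omega_K$, be integral over $R[1/\tau]$, and that this basis be a basis of $\Omega_R[1/\tau]$. Then each of these ideals is trivial over $R'[1/\tau]$. Thus some coordinate of $\sigma$ is a monomial on $R^\sh$ and divides the others.
\end{proof}

\subsection{Generic structure of a dominant map}
\label{S:generic}

\begin{situation}
Let $F$ be a field of characteristic $p$. Let $\Phi$ be a finite separable extension of a rational function field $F(w_1,\dots,w_e)$, with a valuation $v$. We write $f\mapsto f(w+h)$ for the $F$-linear Taylor homomorphism $\Phi\to\Phi[[h_1,\dots,h_e]]$. Let $y_1,\dots,y_m\in\Phi$ be algebraically independent over $F$, and put $\Delta_j=y_j(w+h)-y_j$. We do not assume that $\Phi$ is separable over $F(y)$.
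\end{situation}

\begin{lemma}\label{L:additive}
After reordering the $w_j$, there are polynomials $Q_1,\dots,Q_m\in\Phi[Y_1,\dots,Y_m]$, without constant term and with invertible linear part, such that
\[
Q_i(\Delta)=h_i^{q_i}+\sum_{j>i}c_{ij}h_j^{q_i}+(\textrm{terms of degree}>q_i).
\]
Here the $q_i$ are powers of $p$, and $v(c_{ij})\ge0$.
\end{lemma}
\begin{proof}
Let $\calA\subset\Phi[h]$ be the graded algebra of initial forms of elements of $\Phi[\Delta]$. We first show that $\calA$ is stable under the Hasse derivatives $\partial_h^{(\beta)}$. Let
\[
g=\sum_\mu a_\mu\,y(w+h)^\mu=\sum_\alpha g_\alpha h^\alpha
\]
be an element of $\Phi[\Delta]$ of order $n$. Apply the homomorphism $\Phi[[h]]\to\Phi[[s,h]]$ given by $a\mapsto a(w+s)$ and $h\mapsto h-s$. It fixes $y(w+h)$, so
\[
\sum_\mu a_\mu(w+s)\,y(w+h)^\mu=\sum_\alpha g_\alpha(w+s)(h-s)^\alpha .
\]
By the left side, the coefficient of $s^\beta$ lies in $\Phi[\Delta]$. By the right side, it has order at least $n-|\beta|$, and its part of that degree is $\pm\partial_h^{(\beta)}$ of the initial form of $g$. This proves the stability.

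A graded subalgebra of a polynomial ring which is stable under Hasse derivatives is generated by homogeneous additive polynomials \cite{hironaka,giraud75}. We apply Gaussian elimination to them in order of increasing degree, always choosing a pivot of least valuation. After reordering the variables, we get generators
\[
\gamma_i=h_i^{q_i}+\sum_{j>i}c_{ij}h_j^{q_i}\qquad(1\le i\le m'),
\]
with $v(c_{ij})\ge0$. Choose $Q_i$ such that $S_i=Q_i(\Delta)$ has initial form $\gamma_i$. By successive approximation, $\Delta_j=G_j(S)$ for some power series $G_j$ over $\Phi$.

The $e$ elements $S_1,\dots,S_{m'},h_{m'+1},\dots,h_e$ have algebraically independent initial forms, so they are analytically independent. They are algebraic over $\Phi(h)$, as are the $\Delta_j$. So each $\Delta_j$ is algebraic over the field which they generate. Being a series in $S$ alone, $\Delta_j$ is algebraic over $\Phi(S)$. But the $\Delta_j$ are algebraically independent over $\Phi$, because $\Phi$ and its image under the Taylor homomorphism are algebraically disjoint over $F$. Hence $m\le m'$. Finally, the identity $Q(G(S))=S$ shows that $m'\le m$ and that the linear part of $Q$ is invertible.
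\end{proof}

\subsection{The coarsest layer}
\label{S:coarse}

\begin{hypothesis}\label{H:layer}
In the rest of this section, $v$ is the composite of a valuation $v_1$ on $K$ and a valuation $\bar v$ on its residue field $\kappa$. We assume that $v_1$ has value group $\ZZ$ and that $\kappa$ is finitely generated over $k$.
\end{hypothesis}

\begin{notation}
Choose a uniformizer $x\in K$ for $v_1$, and lifts $u=(u_1,\dots,u_r)$ in $K$ of a separating transcendence basis of $\kappa$. Choose $\tilde\alpha\in K$ lifting a generator $\alpha$ of $\kappa$ over $k(u)$. The completion of $K$ at $v_1$ is $\widehat K=\kappa((x))$, with coefficient field containing $k(u)$. The valuation $v$ extends to $\widehat K$.

We fix a finite set $\Sigma$ of tensors on $K$, and a finitely generated algebra $A$ with fraction field $K$. We also fix a finite Galois extension $L/K$ with an extension of $v$, and write $\widehat L$ for its completion at $v_1$.
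\end{notation}

\begin{proposition}\label{P:coarse}
There are a model $R_1$ of $(K,v_1)$, with boundary $x$, coordinates $u,x,T_1,\dots,T_m$ and completion $\kappa[[x,T]]$, and polynomials
\[
\gamma_i=W_i^{q_i}+\sum_{j>i}\bar c_{ij}W_j^{q_i}\in\calO_{\bar v}[W_1,\dots,W_e]\qquad(1\le i\le m),
\]
with $q_i$ powers of $p$, which have the following properties.
\begin{itemize}
\item[\emph{(a)}] Each $\sigma\in\Sigma$ is a power of $x$ times an element of $\bbS(\Omega_{R_1}(\log))$ with nonzero reduction $\sigma_0$ modulo $x$. After the substitution $T=\gamma(W)$ in its coefficients, $\sigma_0$ has \emph{constant} coefficients, in $\kappa$, with respect to the basis
\[
du_1,\dots,du_r,\qquad\dlog x,\qquad e_i=dT_i-\sum_{j>i}W_j^{q_i}\,d\bar c_{ij}.
\]
\item[\emph{(b)}] The elements $u_j$, $\tilde\alpha$, $x$ and $T_i$ lie in $A_{R_1}$.
\item[\emph{(c)}] The inclusion $K\subset\Frac\kappa[[x,T]]$ extends to a $\Gal(\widehat L/\widehat K)$-equivariant embedding $L\to\Frac\calO_{\widehat L}[[T]]$. An element of $L$ which lands in $\calO_{\widehat L}[[T]]$ has the same residue there as in $\widehat L$.
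\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: lifting the arc.} Put $F=\kappa(x)\subset\widehat K$. The elements $u,x$ form a $p$-basis of both $F$ and $\widehat K$. In particular $\widehat K$ is separable over $F$ and over $k(u,x)$. Choose a separating transcendence basis $y_1,\dots,y_m$ of $K$ over $k(u,x)$.

Write finitely many generators of $K$ as combinations of monomials in $u,x$ with coefficients in $\widehat K^p$. Let $\Phi\supset K$ be the field generated over $F$ by these coefficients. It is separable over $F$, so we can extract from them a separating transcendence basis
\[
w_1,\dots,w_e\in\widehat K^p.
\]
Apply Lemma~\ref{L:additive}, and let $\bar c_{ij}\in\calO_{\bar v}$ be the residue of $c_{ij}$ at $v_1$.

\emph{Step 2: the formal tube.} Let $N$ be a large multiple of $p$, and put
\[
\phi(f)=f(w+x^NW)\qquad(f\in\Phi).
\]
Taylor series of algebraic functions converge near the origin. So for any given $f\ne0$ and $n$, we have $\phi(f)\in f\cdot(1+x^n\kappa[[x,W]])$ once $N$ is large. We shall use this for finitely many $f$, chosen independently of $N$. Put
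\[
T_i=x^{-Nq_i}Q_i(\phi(y)-y),
\]
where $y$ and the coefficients of $Q_i$ are viewed in $\widehat K$. For large $N$, we have $T_i\in\kappa[[x,W]]$ and $T_i\equiv\gamma_i(W)\bmod x$. Therefore $\kappa[[x,W]]$ is finite free over the power series ring $\kappa[[x,T,W_{m+1},\dots,W_e]]$.

By the inverse function theorem, $\phi(y)-y$ is given by fixed convergent series in the $x^{Nq_i}T_i$. For $f\in K$, the element $\phi(f)$ is a convergent series in $\phi(y)-y$. Hence $\phi(f)\in f\cdot(1+x^n\kappa[[x,T]])$ for large $N$. In particular $\phi$ embeds $K$ in $\Frac\kappa[[x,T]]$. Setting $W=0$ recovers the inclusion $K\subset\widehat K$. Hensel's lemma, applied to the minimal polynomial of a generator of $L$, now gives (c). The equivariance follows from the uniqueness in Hensel's lemma.

\emph{Step 3: the model.} We have $\phi(\tilde\alpha)\equiv\alpha\bmod x$. By Newton's iteration, every element of $\kappa$ is thus an $x$-adic limit of elements $\phi(f/g)$, where $f,g\in k[u,\tilde\alpha]$ and $g$ has nonzero residue. Each $T_i$ is a polynomial in $\phi(y)$ over $\kappa((x))$. Approximating its coefficients, we find $T_i^\flat\in K$ with $\phi(T_i^\flat)\equiv T_i\bmod x$.

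By Lemma~\ref{L:recognition}, $R_1=K\cap\kappa[[x,T]]$ is a model of $(K,v_1)$ with coordinates $u,x,T^\flat$. Its residue field contains $\alpha$, so its completion is $\kappa[[x,T]]$. Write $u_j,\tilde\alpha,x,y_j$ as fractions of elements of $A$. For large $N$ the denominators are monomials on $R_1$. So these elements lie in $A_{R_1}$, and hence so do the $T_i^\flat$. This gives (b) with $T^\flat$ in place of $T$. Since $dT_i^\flat\equiv dT_i$ modulo $x\,\Omega_{R_1}(\log)$ after completion, it suffices to prove (a) for $T$.

\emph{Step 4: a frame independent of $N$.} Write $\eta_0=\dlog x$ and $\eta_l=du_l$. Let $\partial_l$ be the dual derivations of $F$, extended to $\Phi$ by $\partial_lw=0$ and to $\kappa[[x,W]]$ by $\partial_lW=0$. Since $w$ and $x^N$ are $p$-th powers in $\widehat K$, we have
\begin{equation}\label{E:horizontal}
\partial_l\circ\phi=\phi\circ\partial_l .
\end{equation}
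Let $(a_{ij})$ be the linear part of $Q$. The $\eta_l$ and the forms
\[
\varepsilon_i=\sum_ja_{ij}\Big(dy_j-\sum_l\partial_l(y_j)\,\eta_l\Big)
\]
are a basis of $\Omega_K\otimes_K\Phi$. We claim that $x^{-Nq_i}\phi(\varepsilon_i)$ lies in $\Omega_{R_1}(\log)\otimes\kappa[[x,W]]$ and is congruent to $e_i$ modulo $x$.

Write $\phi(y)=Y(T)$, and let $Q_i^\phi$ be obtained by applying $\phi$ to the coefficients of $Q_i$. With a second set of variables $\widetilde T$, put
\[
E_i=x^{-Nq_i}\,Q_i^\phi\big(Y(\widetilde T)-Y(T)\big)\in\kappa[[x,W,\widetilde T]][1/x].
\]
The coefficient of $dT_j$ in $x^{-Nq_i}\phi(\varepsilon_i)$ is the value of $\partial E_i/\partial\widetilde T_j$ at $\widetilde T=T$.

Lemma~\ref{L:additive} is an identity between algebraic functions of $w$. So it remains true at all points near $w$, with a remainder bounded on a fixed neighborhood. We apply it at the point $w+x^NW$, with increment $h=x^N(\widetilde W-W)$. For large $N$, this shows that the substitution $\widetilde T=T(\widetilde W)$ turns $E_i$ into a series congruent modulo $x$ to
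\[
\gamma_i(\widetilde W-W)=\gamma_i(\widetilde W)-\gamma_i(W).
\]
This substitution is injective modulo $x$. Hence $E_i$ is integral and $E_i\equiv\widetilde T_i-\gamma_i(W)\bmod x$. So the coefficient of $dT_j$ above is congruent to $1$ if $j=i$, and to $0$ otherwise.

By \eqref{E:horizontal}, the form $\phi(\varepsilon_i)$ vanishes on the derivations $\partial_l:\kappa[[x,T]]\to\kappa[[x,W]]$. It is therefore a combination of the forms $dT_j-\sum_l\partial_l(T_j)\eta_l$. These are integral and congruent to $e_j$ modulo $x$. The claim follows.

\emph{Step 5.} Expand $\sigma$ in the basis of $\bbS(\Omega_K\otimes\Phi)$ induced by the $\eta_l$ and $\varepsilon_i$. Its coefficients $f$ lie in $\Phi$ and do not depend on $N$. For large $N$ they satisfy $\phi(f)\in f\cdot(1+x\kappa[[x,W]])$, with $f\in\kappa((x))$. By the claim, $\sigma$ is a power of $x$ times an integral tensor over $\kappa[[x,W]]$ whose reduction is nonzero and has constant coefficients in the $\eta_l$ and $e_i$. Integrality descends to $R_1$ by faithful flatness. This proves (a).
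\end{proof}

\subsection{Composite valuations}
\label{S:composite}

We recall Eisenstein's theorem in the form we need.

\begin{lemma}\label{L:eisenstein}
Let $f\in\kappa[[z]]$ be algebraic over $\kappa(z)$, where $z$ is a tuple of variables. There are a finite subset of $\kappa^\times$ and a constant $c$ such that the coefficient of $z^\beta$ in $f$ is a polynomial over $k$, of degree at most $c(|\beta|+1)$, in the elements of this subset.
\end{lemma}
\begin{proof}
The series $f$ lies in the henselization of $\kappa[z]$ at the origin. So it is a polynomial in $z$ and in the solution $g$ of a polynomial system $g=\Psi(z,g)$, with $g(0)=0$ and $\Psi\in(z)+(g)^2$. By induction, the coefficient of $z^\beta$ in $g$ has degree at most $2|\beta|-1$ in the coefficients of $\Psi$.
\end{proof}

\begin{notation}
Keep $R_1$ as in Proposition~\ref{P:coarse}. Let $\bar R$ be a model of $(\kappa,\bar v)$ with boundary equation $\bar\tau$. For positive multiples $M,M'$ of $p$, put
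\[
x'=x/\bar\tau^{M'},\qquad T_i'=T_i/\bar\tau^{Mq_i},\qquad\widehat R=\bar R[[x',T']]\subset\kappa[[x,T]].
\]
We view $\widehat R$ as a chart with boundary equation $x'\bar\tau$.
\end{notation}

\begin{proposition}\label{P:step}
Let $\Xi\subset\kappa[[x,T]]$ be a finite set of algebraic series. There is a finite set $\bar\Sigma$ of tensors on $\kappa$ with the following property. Suppose that $\bar\Sigma$ is clean on $\bar R$, and that $\bar R$ is adapted to $k[u,\alpha]$. If $M$ is large and $M'$ is large compared with $M$, then $\Xi$ and $K$ lie in $\Frac\widehat R$, and $R=K\cap\widehat R$ is a model of $(K,v)$. This model has the same boundary as $\widehat R$, it is adapted to $A$, and $\Sigma$ is clean on it.
\end{proposition}
\begin{proof}
All elements of $R_1$ are algebraic series. We enlarge $\Xi$ to contain $\tilde\alpha$, generators of $K$, and the coordinates of the integral tensors in Proposition~\ref{P:coarse}(a). We also include the unit parts of denominators for the fractions in Proposition~\ref{P:coarse}(b).

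By Proposition~\ref{P:coarse}(a), each $\sigma_0$ defines a tensor on $\kappa$, lying in
\[
\bbS\Big(\Omega_\kappa\oplus\kappa\dlog x\oplus\bigoplus_i\kappa e_i\Big).
\]
Give $e_i$ the weight $q_i$ and the other summands weight $0$. Write $\sigma_0=\sum_n\sigma_0^{(n)}$ for the decomposition by weight. We choose $\bar\Sigma$ so as to ensure the following.
\begin{itemize}
\item[(i)] The nonzero $\sigma_0^{(n)}$ are clean, and $\bar c_{ij}\in\bar R$.
\item[(ii)] The $u_j$ are monomials, and the $du_j$ form a basis of $\Omega_{\bar R}[1/\bar\tau]$.
\item[(iii)] For $f\in\Xi$, the elements given by Lemma~\ref{L:eisenstein} are monomials, and so is $f(0)$ if it is nonzero.
\end{itemize}
By (iii), for any given $n$ and all large $M,M'$ we have
\begin{equation}\label{E:small}
f-f(0)\in\bar\tau^n(x',T')\widehat R\qquad(f\in\Xi).
\end{equation}
In particular $\Xi$ and $K$ lie in $\Frac\widehat R$.

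Each coordinate of $\bar R$ has the form $\bar t=f(u,\alpha)/g(u,\alpha)$, where $f,g$ are polynomials and $g(u,\alpha)$ is a monomial. Put $t=f(u,\tilde\alpha)/g(u,\tilde\alpha)\in K$. By \eqref{E:small} for $\tilde\alpha$, the denominator of $t$ is a monomial on $\widehat R$, and $t-\bar t\in\bar\tau(x',T')\widehat R$. Let $\tau$ be the product of these lifts of the boundary coordinates of $\bar R$. It equals $\bar\tau$ times a unit. So the lifts $t$, together with $x/\tau^{M'}$ and the $T_i/\tau^{Mq_i}$, are coordinates of $\widehat R$ which lie in $K$ and define the same boundary.

By Lemma~\ref{L:recognition}, $R$ is a chart with these coordinates. They lie in $A_R$, since the denominators from Proposition~\ref{P:coarse}(b) are monomials by \eqref{E:small}. We have $R\subset R_1$, and reduction to $\kappa$ is a local homomorphism $R\to\bar R$. Hence $\calO_v$ dominates $R$.

It remains to treat $\sigma\in\Sigma$. Put $W'=W/\bar\tau^M$. Since $p$ divides $M$ and $M'$, we have $\dlog x=\dlog x'$ and $e_i=\bar\tau^{Mq_i}e_i'$, where
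\[
e_i'=dT_i'-\sum_{j>i}(W_j')^{q_i}\,d\bar c_{ij}.
\]
As $\bar c_{ij}\in\bar R$, replacing the $dT_i'$ by the $e_i'$ is a change of basis over $\bar R[W']$. In this basis the term $\sigma_0^{(n)}$ acquires the factor $\bar\tau^{Mn}$. For large $M$, the monomial of the nonzero term of least weight divides those of the other terms. So $\sigma_0$ is a monomial times a tensor over $\bar R[W']$ which is primitive at $W'=0$.

The ring $\bar R[W']$ is faithfully flat over $\bar R[T']$, by the triangular form of $\gamma$. Hence $\sigma_0$ is the same monomial times a tensor over $\bar R[T']$ which is primitive at $T'=0$. Finally, by (ii) and (iii), the terms divisible by $x$ contribute an element of
\[
x'\,\bar\tau^{M'-c}\,\bbS(\Omega_{\widehat R}(\log)),
\]
with $c$ independent of $M'$. So $\sigma$ is clean for large $M'$.
\end{proof}

The following is a precise form of Theorem~\ref{T:C}.

\begin{theorem}\label{T:tensor}
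Let $v$ be an iterated arc on $K$. For any $\Sigma$ and $A$, there is a model of $(K,v)$, adapted to $A$, on which $\Sigma$ is clean.
\end{theorem}
\begin{proof}
If $v$ is trivial, take $R=K$. In general, use Proposition~\ref{P:step} and induction on the rank of $v$.
\end{proof}

\begin{corollary}
Along an iterated arc, every subspace of $\Omega_K$ becomes a subbundle of $\Omega_R(\log)$ on some model $R$ dominating a given one. In particular, this applies to foliations of any rank.
\end{corollary}
\begin{proof}
Apply the theorem to a Pl\"ucker vector of the subspace.
\end{proof}

\begin{remark}\label{R:euler}
In characteristic zero, consider $\omega=x^2dy-(y-x)dx$ and the arc $y=\sum_{n\ge1}(n-1)!\,x^n$. The regular local rings along this arc which dominate the origin are its quadratic transforms. On the $n$-th one,
\[
\omega=x^{n+1}\big(x\,dy_n+(n!\,x+nxy_n-y_n)\dlog x\big).
\]
This becomes clean only if the arc is added to the boundary, which is impossible because the arc is transcendental. In characteristic $p$ the series is a polynomial. Theorem~\ref{T:tensor} shows that no other equation can play its role.
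\end{remark}

\section{Cleanness along valuations}

We now prove Theorem~\ref{T:A}. Put $K=k(X)$, and let $L/K$ be the Galois extension defined by the monodromy of $\calF$. By Proposition~\ref{P:criterion}, it suffices to find a pair $(X',D')$ of the required kind whose local ring at the center of $v$ is good for $L$.

\subsection{Divergent valuations}

Let $(R_n,\gothm_n)$ be the quadratic transforms of $X$ along $v$. We take as boundary the reduced inverse image of $D$. It has simple normal crossings, and the blow-ups do not change $U$.

\begin{theorem}
If $v$ is divergent, then the sum of $v(\gothm_n)$, over those $n$ for which $R_n$ is not good for $L$, is finite. In particular $\calF$ becomes clean along $v$.
\end{theorem}
\begin{proof}
Let $f/g\in\calO_v$, with $f,g\in R_n$. If $g$ is not a unit, we may divide $f$ and $g$ by a generator of $\gothm_nR_{n+1}$. This lowers $v(g)$ by $v(\gothm_n)$, so the process stops. Hence $\bigcup_nR_n=\calO_v$. After discarding finitely many terms, conditions (i) and (ii) of goodness hold for all $n$.

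Fix a quotient $H$ of the inertia group, of order divisible by $p$. Let $\sfR_n$ be the conductor of $V_H$ on $R_n^\sh$, and let $P_n$ be the real point given by the $\gothm_n$-adic order. The divisor $\sfR_{n+1}$ agrees with the pullback of $\sfR_n$, except possibly along the exceptional divisor. There the pullback has coefficient $v_{P_n}(\sfR_n)$. By Lemmas~\ref{L:functorial} and~\ref{L:ball}(a), the coefficient of $\sfR_{n+1}$ is at most
\[
b_{R_n^\sh}(V_H,P_n)\le v_{P_n}(\sfR_n).
\]
Thus $v(\sfR_{n+1})\le v(\sfR_n)$. If $V_H$ is not sharp on $R_n$, the displayed inequality is strict, and Theorem~\ref{T:generic}(c) gives
\[
v(\sfR_{n+1})\le v(\sfR_n)-v(\gothm_n)/|H|.
\]
So the sum of $v(\gothm_n)$ over such $n$ is at most $|H|\,v(\sfR_0)$. There are only finitely many $H$.
\end{proof}

\subsection{Iterated arcs}

\begin{theorem}\label{T:arcs}
Let $v$ be an iterated arc on $K$, and let $L/K$ be any finite Galois extension. The model in Theorem~\ref{T:tensor} can be chosen to be good for $L$.
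\end{theorem}
\begin{proof}
We use induction on the rank of $v$, the trivial valuation being clear. We add to $\Sigma$ the discriminant and the nonzero coefficients of the minimal polynomial of a generator of $L$. This ensures condition (i) of goodness. Choose $R_1$ by Proposition~\ref{P:coarse}.

Let $I_1\subset I$ be the inertia groups of $v_1$ and $v$. Write
\[
\widehat L^{I_1}=\lambda((x)),\qquad\widehat L^I=\kappa'((x)).
\]
Then $\lambda/\kappa$ is Galois, and $I/I_1=\Gal(\lambda/\kappa')$ is the inertia group of $\bar v$. We call a quotient $H$ of $I$ \emph{wild} if the image of $I_1$ in $H$ has order divisible by $p$. For such $H$, the $H$-torsor over $\kappa'((x))$ has a positive highest break. The formula of Situation~\ref{Sit:slope} attaches to it a tensor $\sigma_H$ on $\kappa'$.

By Proposition~\ref{P:coarse}(c), the field $L^{I_1}$ embeds in $\Frac\lambda[[x,T]]$. Write a generator of $L^{I_1}$ as a quotient of algebraic series. Let $\Xi$ consist of their components in a basis of $\lambda$ over $\kappa$. By induction and Lemma~\ref{L:unramified}, we can choose $\bar R$ as in Proposition~\ref{P:step} so that $\bar R$ is good for $\lambda$ and all the $\sigma_H$ are clean on $\bar R^\sh$. Let $R$ be the resulting model, and put $\widetilde R=\bar R^\sh[[x',T']]$. We then have equivariant inclusions
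\begin{equation}\label{E:residual}
L^{I_1}\subset\lambda\otimes_\kappa\Frac\widehat R,\qquad
L^I\subset\kappa'\otimes_\kappa\Frac\widehat R\subset\Frac\widetilde R .
\end{equation}
By Lemma~\ref{L:recognition}, the ring $L^I\cap\widetilde R$ is essentially \'etale over $R$. It is dominated by $v$, because reduction at $v_1$ maps it locally into $\bar R^\sh$. This proves condition (ii). By Lemma~\ref{L:functorial}, we may compute the radii of splitting of the torsors $V_H$ on $\widetilde R$.

Everything so far remains true when $M'$ is increased. Increasing $M'$ replaces $R$ by one of the charts of Situation~\ref{Sit:slope}. We now verify (iii) for large $M'$.

Suppose that $H$ is wild. By Proposition~\ref{P:coarse}(c), the torsor $V_H$ over $\kappa^\sep[[x,T]][1/x]$ is pulled back from $\kappa'((x))$. By Lemma~\ref{L:functorial} and Theorem~\ref{T:generic}, its highest break along $x'=0$ and the corresponding refined Swan conductors are those computed over $\kappa'((x))$. So $\sigma(V_H)$ is a monomial multiple of $\sigma_H$. Proposition~\ref{P:slope} shows that $V_H$ is sharp once $M'$ is large enough.

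Suppose that $H$ is not wild, and that $p$ divides $|H|$. Let $\bar H$ be the quotient of $H$ by the image of $I_1$. The maximal prime-to-$p$ quotient of $H$ defines a Kummer torsor, by Abhyankar's lemma, and such a torsor splits on every ball. So the monodromy on every ball lies in the $p$-Sylow subgroup of $H$, which injects into $\bar H$. Thus $V_H$ and $V_{\bar H}$ split on the same balls.

By \eqref{E:residual}, the torsor $V_{\bar H}$ on $\widetilde R$ is pulled back from $\bar R^\sh$. Lemma~\ref{L:functorial} gives
\[
b_{\widetilde R}(V_H,P)=b_{\bar R^\sh}(V_{\bar H},P|_{\bar R^\sh})
\]
for all real points $P$. In particular, the conductor of $V_H$ is the pullback of the conductor on $\bar R^\sh$. Take a real point of $\bar R^\sh$ which witnesses the sharpness of $V_{\bar H}$. Extend it to $\widetilde R$ by sending $x'$ and the $T_i'$ to nonzero elements of positive valuation. The extended point shows that $V_H$ is sharp.
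\end{proof}

\begin{corollary}
Let $v$ be an iterated arc whose rank one coarsening $v_1$ is centered on $D$. Then $\calF$ becomes clean along $v$.
\end{corollary}
\begin{proof}
Choose an affine neighborhood $\Spec A$ of the center of $v$ on which $D$ has an equation $g$ and $\det\Omega_X$ has a generator. Let $\Sigma$ contain $g$, this generator, and the pairs $(1,f)$ for $f$ in a set of generators of $A$. The model $R$ of Theorem~\ref{T:arcs} contains $A$. It is the local ring at the center of $v$ of a simple normal crossing pair $(X',D')$ over $X$.

On $R_1$, the function $g$ is a unit times $x^n$, with $n=v_1(g)>0$. Since $x=x'\bar\tau^{M'}$, it is a monomial vanishing on the whole boundary of $R$ when $M'$ is large. So after shrinking $X'$, the inverse image of $D$ is $D'$. The Jacobian of $X'\to X$ is a monomial. Thus $X'\setminus D'\to U$ is \'etale and birational, hence an open immersion. Proposition~\ref{P:criterion} finishes the proof.
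\end{proof}

This completes the proof of Theorem~\ref{T:A}.

\section{Differential forms as refined Swan conductors}

In this last section we prove Theorem~\ref{T:B}. The construction replaces the coefficients of a form by $p$-th powers on an \'etale cover with small breaks. It applies also to forms with coefficients in a purely inseparable extension.

\subsection{Construction of the sheaf}

\begin{situation}
Let $S$ be a smooth affine variety and let $q\ge1$ be a power of $p$. Let $f_i,g_i$ be finitely many regular functions on $S$ such that
\[
\omega=\sum_ig_i^{1/q}\,df_i\in\Omega_{k(S)}\otimes k(S)^{1/q}
\]
is nonzero. Put $X=S\times\AAA^1$, with coordinate $\pi$ on the second factor, and let $D=\{\pi=0\}$. Put $Q=pq$ and $b=2Q$. Let $\rho:U'\to U$ be the finite \'etale cover defined by
\[
z_i^Q-\pi^{Q-1}z_i=g_i,
\]
and put $\calF_\omega=\rho_*\calL_\psi\big(\pi^{-b}\sum_iz_i^pf_i\big)$.
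\end{situation}

\begin{proposition}\label{P:realization}
Along $D$, the sheaf $\calF_\omega$ has the single break $b$ and the single refined Swan conductor $\pi^{-b}\omega$.
\end{proposition}
\begin{proof}
Let $P$ be the real point given by the $\pi$-adic valuation. On $B(P,b)$, the functions $g_i$ and $\pi^{Q-1}$ vary by amounts of valuation at least $b$. Since $b>Q$, Hensel's lemma shows that $\rho$ splits over this ball, and that on each sheet $z_i$ varies by an amount of valuation at least $b-Q+1$.

So $z_i^p$ varies by an amount of valuation at least $p(b-Q+1)>b$, and its residue is $g_i^{1/q}$. As $p\mid b$, the function $\pi^{-b}$ varies by an amount of positive valuation. Hence on each sheet, $\pi^{-b}\sum z_i^pf_i$ is the sum of a constant, of a linear form in $\delta$ lifting $\pi^{-b}\omega$, and of a function of positive valuation. Thus $\calF_\omega$ restricts on $B(P,b)$ to a sum of copies of $\calL_\psi(\pi^{-b}\omega)$. We conclude by Theorem~\ref{T:generic}.
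\end{proof}

\subsection{A consequence of the cleanness conjecture}

\begin{corollary}
Take $q=1$, and assume the cleanness conjecture for $\calF_\omega$. Then there are a proper birational morphism $S'\to S$, with $S'$ smooth, and a simple normal crossing divisor $E$ on $S'$, such that $\omega$ is clean at every point of $(S',E)$.
\end{corollary}
\begin{proof}
Let $(X',D')$ be a modification on which $\calF_\omega$ is clean. Let $S'$ be the strict transform of $D$, and let $E$ be its intersection with the other components of $D'$.

Near a point of $S'$, choose \'etale locally a nonzero summand as in the definition of cleanness. Let $m$ be an equation of its conductor on a Kummer cover. By Proposition~\ref{P:realization} and the proof of Lemma~\ref{L:ball}, its dual support at the generic points above $S'$ is $m\pi^{-b}\omega$. The dual support is closed, is finite over the conductor, and avoids the zero section. So $m\pi^{-b}\omega$ is regular and nowhere zero above $S'$.

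The function $m\pi^{-b}$ is a monomial in the other boundary coordinates. Moreover, $\Omega_{S'}(\log E)$ pulls back to a subbundle of the logarithmic cotangent bundle of the Kummer cover. Hence $\omega$ is clean on $(S',E)$.
\end{proof}

\begin{remark}
For $S=\AAA^d$ and $\omega=g\,dt_1$, the inverse image of $\{g=0\}$ is contained in $E$. This is the log resolution of hypersurfaces mentioned in the introduction. We do not know whether Theorem~\ref{T:tensor} holds along every valuation. By the proof of the corollary, a single $1$-form which cannot be made clean along some valuation would disprove the cleanness conjecture.
\end{remark}

\end{document}
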